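\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Char}{\mathop{\mathrm{char}^*}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Dh}{\widehat{D}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\done}{ $\bullet$\par\medskip}

\title{A Borel-Weil Theorem for\\ Totally Balanced Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}{\bf Abstract}\end{center}

{\small\noindent
Magyar described the Schur module $S_D$ of a northwest diagram by the
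sections of a line bundle on a configuration variety $\FF_D$, and deduced
a character formula
$$
\mathrm{char}\,S_D=\sum_t\frac{x^{\wt(t)}}{\prod_{i\ne j}(1-x_j/x_i)^{d_{ij}(t)}} .
$$
We extend these results to all totally balanced diagrams: those whose
bipartite graph of rows and columns has no induced cycle of length six or
more. The characteristic and the number of rows are arbitrary. We show
that this is exactly the class for which Magyar's blowup is smooth, and
for which his formula holds with arbitrary column multiplicities. A
further extension includes all strongly separated diagrams.

The proof cannot use Frobenius splitting, since some of our varieties are
not split in any characteristic. We also show that the Borel-Weil theorem
can fail on a smooth configuration variety.
}
\\[1em]
{\large\bf Introduction}
\\[1em]
Any finite set $D$ of squares in the plane determines a representation
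$S_D$ of $GL(N)$, by symmetrizing tensors along its rows and
antisymmetrizing along its columns. Magyar~\cite{M1} studied these Schur
modules by means of a variety $\FF_D$ of configurations of subspaces and a
line bundle $\LL_D$. For a northwest diagram with at most $N$ rows, he
proved that $H^0(\FF_D,\LL_D)$ is the Weyl module $W_D$ (the dual of $S_D$
in characteristic zero), and that the higher cohomology vanishes. Closing
the set of columns under intersection gave him a blowup diagram $\Dh$ with
$\FF_{\Dh}$ smooth, and the fixed points of this variety gave a Weyl
character formula. The vanishing came from a Frobenius splitting due to
van der Kallen, and Magyar conjectured that every $\FF_D$ is split.

We know of two extensions of this geometric theory. Magyar~\cite{M2} used
Bott-Samelson varieties to treat the strongly separated diagrams, which
are the percentage-avoiding diagrams of Reiner and Shimozono~\cite{RS}.
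Van der Kallen and Magyar~\cite{KM} treated diagrams with three rows. On
the combinatorial side, Liu analyzed the modules of forests~\cite{L1}, and
Pawlowski those of affine Rothe diagrams~\cite{P}. Totally balanced
diagrams appear in Liu's work on branching rules~\cite{L2} under the name
$\Gamma$-freeable.

In this paper we prove the Borel-Weil theorem and the character formula
for all totally balanced diagrams (Theorems~\ref{BW} and~\ref{formula}).
This class contains the northwest diagrams and all forests, and it is not
contained in the strongly separated class. The varieties $\FF_D$ are
projectively normal, with rational singularities in characteristic zero.
They are Cohen-Macaulay in every characteristic when $D$ has at most $N$
rows. The modules $W_D$ have good filtrations. Conversely, total balance
is necessary both for the smoothness of $\FF_{\Dh}$ and for the formula
with arbitrary multiplicities (Theorem~\ref{converse}). With a suitably
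modified formula, we can also attach any number of strongly separated
blocks to a totally balanced diagram (Theorem~\ref{blocks}). The resulting
class properly contains the strongly separated one.

Our method is to remove a maximal column, which exhibits $\FF_{\Dh}$ as
the zero scheme of a regular section of a vector bundle. We then carry a
condition modelled on Castelnuovo-Mumford regularity through the Koszul
complex. This use of Koszul complexes goes back to Kempf, Lascoux and
Weyman~\cite{W}. A single step of our induction is related to Jiang's
Borel-Weil-Bott theorem for Grassmannians of complexes~\cite{Ji}.

All the smooth varieties used here and in~\cite{M1},~\cite{M2} are towers
of Grassmann bundles. One might hope that the Borel-Weil theorem holds on
every configuration variety of this kind, but it does not
(Theorem~\ref{fails}). Nor can strong separation be replaced by weak
separation. Moreover, Magyar's splitting conjecture is false even for a
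tree, where the Borel-Weil theorem is true (Proposition~\ref{notsplit}).
We do not determine all diagrams with $W_D=H^0(\FF_D,\LL_D)$; for
instance, the space of triangles of~\cite{KM} is not covered by our
theorems.

A reader who wants only the formula will need Sections~\ref{modules},
\ref{tb} and~\ref{theformula}.

\vspace{1em}

\noindent
{\small
{\bf Contents.}\
{\bf 1 Modules and varieties}\
1.1 Weyl modules\
1.2 Configuration varieties\
{\bf 2 Resolution of singularities}\
2.1 Totally balanced diagrams\
2.2 Blowup varieties\
2.3 Removing a maximal column\
{\bf 3 Cohomology of vector bundles}\
3.1 Bundles on a Grassmannian\
3.2 Regular bundles\
3.3 The Borel-Weil theorem\
{\bf 4 A Weyl character formula}\
4.1 Fixed points and the formula\
4.2 The converse\
4.3 Strongly separated blocks\
{\bf 5 Counterexamples}\
5.1 Frobenius splitting\
5.2 Smooth configuration varieties\ \
References
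}

\section{Modules and varieties}

\subsection{Weyl modules}\label{modules}

Let $F$ be an algebraically closed field of any characteristic. Put
$V=F^N$ and $G=GL(V)$, and let $B$ be the upper triangular subgroup. We
write $\Char M$ for the trace of $\mathrm{diag}(x_1,\dots,x_N)$ on the
{\em dual} of a module $M$.

A {\em diagram} $D$ is a list of nonempty {\em columns}
$C_1,\dots,C_r$, whose union $\{1,\dots,n\}$ is the set of {\em rows}. Let
$m(C)$ be the number of times $C$ occurs in the list, and let $kD$ be the
list repeated $k$ times.

Take a generic $N\times n$ matrix $(v_1,\dots,v_n)$, and let
$\Delta_{I,C}$ be the minor formed from the coordinates $I$ of the vectors
$v_i$, $i\in C$. The {\em Weyl module} $W_D$ is the span of all products
$\Delta_{I_1,C_1}\cdots\Delta_{I_r,C_r}$. In characteristic zero
$W_D\cong S_D^*$ \cite[\S1.2]{M1}, so $\Char W_D$ is the character of the
Schur module. We always assume $|C_j|\le N$, since otherwise $W_D=0$. We
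do not assume $n\le N$ unless we say so.

\subsection{Configuration varieties}

Let $\Gr(D)$ be the product of the Grassmannians $\Gr(|C|,V)$ over the
distinct columns. It carries tautological bundles $\VV_C\subset V$ and
$Q_C=V/\VV_C$. If the vectors $(v_i)_{i\in C}$ are independent for each
column $C$, their spans give a point $(V_C)$ of $\Gr(D)$. The
{\em configuration variety} $\FF_D$ is the closure of the set of such
points. Put
$$
\LL_D=\bigotimes_C(\det\VV_C^*)^{m(C)} .
$$
Then $W_D$ is the subspace of $H^0(\FF_D,\LL_D)$ spanned by the monomials
in the Pl\"ucker coordinates \cite[\S2.1]{M1}. Thus
$\bigoplus_kW_{kD}$ is the homogeneous coordinate ring of $\FF_D$.

\section{Resolution of singularities}

\subsection{Totally balanced diagrams}\label{tb}

A {\em cycle} of length $k\ge3$ consists of distinct rows $i_s$ and
columns $C^s$, indexed by $s\in\mathbf Z/k$, such that
$$
C^s\cap\{i_1,\dots,i_k\}=\{i_s,i_{s+1}\}.
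$$
A diagram is {\em totally balanced} if it has no cycle. By a theorem
of~\cite{AF} and~\cite{HKS}, this holds exactly when the rows and columns
can be ordered so that, for $i<i'$ and $j<j'$,
$$
i\in C_{j'},\quad i'\in C_j,\quad i'\in C_{j'}
\quad\Longrightarrow\quad i\in C_j .
$$
Omitting the third hypothesis gives the northwest condition, so northwest
diagrams are totally balanced. We shall use the condition in the following
equivalent form, which is inherited by any subset of the columns:
\begin{equation}\label{order}
C_j\cap C_{j'}\mbox{ is an initial segment of }C_{j'}
\mbox{ whenever }j<j'.
\end{equation}

The {\em blowup diagram} $\Dh$ is the set of all nonempty intersections of
one or more columns of $D$. Those which are not columns of $D$ are called
{\em phantom}. We say that a set of columns $\Lambda$ is {\em closed} if
$\widehat\Lambda=\Lambda$, and we order it by inclusion. Part (b) of the
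next lemma is a form of the dismantlability of lattices without
crowns~\cite{KR}.

\begin{lem}\label{comb}
(a) If $D$ is totally balanced, so is $\Dh$.\\
(b) A nonempty, closed, totally balanced $\Lambda$ has a column $C$ which
covers at most one column, is covered by at most one column, and is such
that $\Lambda\setminus\{C\}$ is closed.
\end{lem}

\pf (a) Assume (\ref{order}). It is enough to check that (\ref{order})
survives when we insert a nonempty initial segment $E$ of a column $C'$
just before $C'$. If $C$ is an earlier column, then
$C\cap E=(C\cap C')\cap E$ is initial in $E$. If $C''$ is $C'$ or a later
column, then $E\cap C''=\{i\in C'\cap C''\mid i\le\max E\}$ is initial in
$C''$.

(b) Call a column irreducible if it is not an intersection of larger
columns. Every column is an intersection of irreducible ones. Let $C$ be
the last irreducible column in an order satisfying (\ref{order}). A column
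contained in $C$ is an intersection of sets $C'\cap C$ with $C'$
irreducible, so it is initial in $C$. Hence these columns form a chain.
If there are columns larger than $C$, their intersection is still larger
than $C$, and is its only cover. Removing an irreducible column leaves a
closed set.\done

\subsection{Blowup varieties}

Let $\Lambda$ be closed. Define the {\em incidence scheme}
$Z_\Lambda\subset\Gr(\Lambda)$ by the vanishing of the maps
$\VV_C\to Q_{C'}$ for $C\subset C'$. It contains $\FF_\Lambda$. Each row
$i$ lies in a smallest column $C(i)$. We put
$$
a(C)=\#\{i\mid C(i)=C\}=\Big|C\setminus\bigcup_{C'\subsetneq C}C'\Big|,
\qquad q(C)=N-|C|,
$$
and $\VV_\emptyset=0$. The next proposition extends \cite[\S3.5]{M1}.

\begin{prop}\label{smooth}
If $\Lambda$ is closed and totally balanced, then $Z_\Lambda=\FF_\Lambda$
is a smooth variety of dimension $\sum_Ca(C)q(C)$.
\end{prop}

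\pf For $C$ as in Lemma~\ref{comb}(b), the map
$Z_\Lambda\to Z_{\Lambda\setminus\{C\}}$ is the Grassmann bundle of
subspaces lying between two nested bundles (possibly $0$ or $V$). By
induction $Z_\Lambda$ is smooth and irreducible.

So is the total space of $\bigoplus_i\VV_{C(i)}$, whose points are
configurations together with vectors $v_i$ such that $v_i\in V_C$ for
$i\in C$. Consider its open subset where $(v_i)_{i\in C}$ is independent
for every $C$. There the vectors determine the subspaces, so this subset
is isomorphic to a nonempty open subset of $V^n$. Its image is dense in
$Z_\Lambda$ and lies in $\FF_\Lambda$. Hence $Z_\Lambda=\FF_\Lambda$, and
$\dim Z_\Lambda=nN-\sum_i|C(i)|$.\done

\subsection{Removing a maximal column}

In this section $\Lambda$ is closed and totally balanced. The span of
several $V_C$ does not have constant dimension, and we need a vector
bundle to replace it.

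Let $J\subset\Lambda$ be an order ideal, and list its maximal elements
$C_1,\dots,C_k$ in an order satisfying (\ref{order}). For $s\ge2$ the sets
$C_t\cap C_s$, $t<s$, form a chain. So for some $p(s)<s$,
$$
B_s:=C_s\cap(C_1\cup\dots\cup C_{s-1})=C_s\cap C_{p(s)} .
$$
Map $\VV_{B_s}$ to $\VV_{C_s}\oplus\VV_{C_{p(s)}}$ by $v\mapsto(v,-v)$.
The sum of these maps is injective on every fiber, as one sees from the
last nonzero component of a vector. We get an exact sequence of vector
bundles
\begin{equation}\label{HJ}
0\to\bigoplus_{s\ge2}\VV_{B_s}\to\bigoplus_{s\ge1}\VV_{C_s}\to\HH_J\to0
\end{equation}
on $Z_J$, and hence on $Z_\Lambda$. The rank of $\HH_J$ is
$|C_1\cup\dots\cup C_k|$. Addition induces a map $\HH_J\to V$ with image
$\sum_{C\in J}\VV_C$.

\begin{lem}\label{section}
Let $C$ be maximal in $\Lambda$. Put $\Lambda'=\Lambda\setminus\{C\}$ and
$J=\{C'\mid C'\subsetneq C\}$. Then $\HH_J$ has rank $h=|C|-a(C)$, and
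$Z_\Lambda\subset Z_{\Lambda'}\times\Gr(|C|,V)$ is the zero scheme of
$\HH_J\to Q_C$. Its codimension is $h\,q(C)$.
\end{lem}

\pf The first two statements follow from the definitions. The function $a$
for $\Lambda'$ is the restriction of that for $\Lambda$. By
Proposition~\ref{smooth} the codimension is $|C|q(C)-a(C)q(C)$.\done

We also obtain the rank conditions defining $\FF_D$ as a set.

\begin{prop}
If $D$ is totally balanced, then $\FF_D$ is the set of $(V_C)\in\Gr(D)$
with $\dim(V_C\cap V_{C'}\cap\cdots)\ge|C\cap C'\cap\cdots|$ for every
list of columns.
\end{prop}

\pf These closed conditions hold on $\FF_D$. Conversely, assume they hold.
For $C\in\Dh$ let $K_C$ be the intersection of the $V_{C'}$ with
$C\subset C'\in D$, so that $\dim K_C\ge|C|$. We choose nested subspaces
$U_C\subset K_C$ of dimension $|C|$, working upward in $\Dh$. This is
possible because the $U_{C'}$ with $C'\subsetneq C$ lie in $K_C$, and by
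(\ref{HJ}) their span has dimension at most $|C|$. For $C\in D$ we must
have $U_C=V_C$. So $(V_C)$ lies in the image of $Z_{\Dh}=\FF_{\Dh}$, which
is $\FF_D$.\done

\begin{lem}\label{canonical}
Let $D$ be totally balanced with $n\le N$. The canonical bundle of
$Z_{\Dh}$ can be written $\bigotimes_C(\det Q_C)^{e(C)}$, with
$e(C)\ge-a(C)$ for every phantom column $C$.
\end{lem}

\pf Write $1_J$ for the indicator function of $J\subset\Dh$, and
$\theta_C$ for the class of $\det Q_C$ in the Picard group. The functions
$1_{\le C}$ are a basis of the integer functions on $\Dh$. Define a linear
map $\delta$ by $\delta(1_{\le C})=\theta_C$. For an ideal $J$ we have
$1_J=\sum1_{\le C_s}-\sum1_{\le B_s}$, so $\delta(1_J)=-[\det\HH_J]$.

By adjunction, the step of Lemma~\ref{section} adds to the canonical class
the term
$$
-N\theta_C+h\,\theta_C+q(C)\,\delta(1_{<C})
=-a(C)\theta_C-q(C)\,\delta(1_{\{C\}}).
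$$
The canonical class is therefore $-\sum a(C)\theta_C-\delta(q)$. Since
$n\le N$, we have $q=\sum_{i=1}^N1_{J_i}$, where $J_i$ is the ideal of
columns not containing $i$. A member of $J_i$ is an intersection of
columns of $D$, one of which omits $i$. So the maximal elements of $J_i$
are columns of $D$. Only these have negative coefficients in
$-\delta(1_{J_i})=-\sum\theta_{C_s}+\sum\theta_{B_s}$.\done

\section{Cohomology of vector bundles}

\subsection{Bundles on a Grassmannian}

Let $\nabla_\lambda$ be the induced $GL(q)$-module of highest weight
$\lambda=(\lambda_1\ge\dots\ge\lambda_q)$. For a partition $\lambda$ we
use the same symbol for the Schur functor, so that
$\nabla_{(b)}=\mathrm{Sym}^b$ and $\nabla_{(1^b)}=\ext^b$. A
finite-dimensional module is {\em good} if it has a filtration with
quotients of the form $\nabla_\lambda$. We use three standard facts.
Tensor products of good modules are good \cite[II.4.21]{Ja}. A tensor
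product of Schur functors has a functorial filtration by Schur
functors~\cite{Bo}. A $G$-module $M$ is good if
$H^1(G,M\otimes\nabla_\mu)=0$ for all dominant $\mu$ \cite[II.4.16]{Ja}.

A $GL(q)$-module $M$ and a bundle $Q$ of rank $q$ determine an associated
bundle $M(Q)$. We write $M\ge-d$ if every entry of every weight of $M$ is
at least $-d$. The next lemma is known; compare~\cite{BLV}.

\begin{lem}\label{grass}
Let $Q$ be the quotient bundle on $\Gr(d,V)$, of rank $q=N-d$.\\
(a) If $M$ is good and $M\ge-d$, then $H^i(M(Q))=0$ for $i>0$.\\
(b) If $T$ is a tensor product of Schur functors, then
$T(V)\to H^0(T(Q))$ is onto.
\end{lem}

\pf We may assume $q>0$. By the filtrations it is enough to treat a single
nonzero $\nabla_\lambda(Q)$. Consider the variety of chains of quotients
$V\to Q=Q_q\to\dots\to Q_1$ with $\dim Q_s=s$, and put
$L_s=\ker(Q_s\to Q_{s-1})$. By Kempf's vanishing theorem on the fibers,
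$\nabla_\lambda(Q)$ has the same cohomology as
$\bigotimes L_s^{\lambda_s}$. If $\lambda_q\ge0$, the same theorem shows
that this cohomology is $\nabla_\lambda(V)$, in degree zero. If
$-d\le\lambda_q<0$, we forget $Q_q$. The fibers of this map are copies of
$\PP^d$ on which our line bundle is $\OO(\lambda_q)$, so all cohomology
vanishes.\done

\subsection{Regular bundles}

Let $X$ be a projective scheme with a family $\Sc$ of subbundles of the
trivial bundle $V$. A {\em Schur product} is a bundle
$$
P=\nabla_{\lambda^1}(V/S_1)\otimes\dots\otimes\nabla_{\lambda^e}(V/S_e),
$$
where $e\ge0$, the $\lambda^u$ are partitions, and the $S_u\in\Sc$ need
not be distinct. It is a quotient of the trivial bundle with fiber
$\widetilde P=\bigotimes_u\nabla_{\lambda^u}(V)$.

We call a vector bundle $E$ {\em $c$-acyclic} if $H^i(X,E\otimes P)=0$ for
all $i>c$ and all Schur products $P$. We call it {\em regular} if it is
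$0$-acyclic and all the maps
$$
H^0(X,E)\otimes\widetilde P\to H^0(X,E\otimes P)
$$
are onto. Finally, a vector bundle $\HH$ is {\em presented by $\Sc$} if
there is an exact sequence $0\to\HH_1\to\HH_0\to\HH\to0$ with $\HH_0$ and
$\HH_1$ direct sums of members of $\Sc$.

\begin{lem}\label{shift}
Let $\HH$ be presented by $\Sc$, of rank $h$. Let $\Phi$ be a polynomial
$GL(h)$-module, homogeneous of degree $j\ge1$. If $E$ is $0$-acyclic, then
$E\otimes\Phi(\HH)$ is $j$-acyclic. If $E$ is regular, then
$E\otimes\Phi(\HH)$ is $(j-1)$-acyclic.
\end{lem}

\pf (i) Let $\Gamma^b$ denote divided powers. For $S\in\Sc$, $Q=V/S$ and
$b\ge1$, the dual of the Koszul resolution of $\mathrm{Sym}^bS^*$ is
$$
0\to\Gamma^bS\to\Gamma^bV\to\Gamma^{b-1}V\otimes Q\to\dots\to
V\otimes\ext^{b-1}Q\to\ext^bQ\to0 .
$$
Hence if $E'$ is $c$-acyclic, $E'\otimes\Gamma^bS$ is $(c+b)$-acyclic. If
$E$ is regular, then $H^b(E\otimes P\otimes\Gamma^bS)$ is the cokernel of
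$$
V\otimes H^0(E\otimes P\otimes\ext^{b-1}Q)\to
H^0(E\otimes P\otimes\ext^bQ).
$$
The surjection from $H^0(E)\otimes\widetilde P\otimes V\otimes\ext^{b-1}V$
factors through this map. So the cokernel is zero, and
$E\otimes\Gamma^bS$ is $(b-1)$-acyclic. Adding factors one at a time, we
get both conclusions of the lemma with $\Phi(\HH)$ replaced by any product
\begin{equation}\label{gamma}
\Gamma^{b_1}S_1\otimes\dots\otimes\Gamma^{b_l}S_l,
\qquad S_u\in\Sc,\quad b_1+\dots+b_l=j .
\end{equation}

(ii) A bundle with a left resolution by $c$-acyclic bundles is
$c$-acyclic, by dimension shifting. The resolution may be infinite, since
cohomology vanishes above $\dim X$.

(iii) The fiber powers of $\HH_0$ over $\HH$ form a simplicial vector
bundle with terms $\HH_0\oplus\HH_1^{\oplus s}$. A local splitting of
$\HH_0\to\HH$ gives it an extra degeneracy, which survives the application
of any functor. So for $T=\Gamma^j(-\otimes F^h)$, the alternating sums of
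face maps give an exact sequence
$$
\dots\to T(\HH_0\oplus\HH_1^{\oplus2})\to T(\HH_0\oplus\HH_1)\to
T(\HH_0)\to T(\HH)\to0 .
$$
The terms to the left of $T(\HH)$ are direct sums of bundles
(\ref{gamma}). By (i) and (ii), the conclusions hold for $T(\HH)$.

(iv) Polynomial $GL(h)$-modules of degree $j$ are the modules over the
Schur algebra $\Gamma^j(\mathrm{End}\,F^h)$, whose free module of rank one
is $T(F^h)$. A free resolution of $\Phi$ thus gives a left resolution of
$\Phi(\HH)$ by finite sums of copies of $T(\HH)$. Now apply (ii)
again.\done

\begin{prop}\label{step}
Let $X'$ be a smooth projective variety with a family $\Sc'$. Let $\HH$ be
presented by $\Sc'$, of rank $h\le d$, with a map $\HH\to V$. Suppose the
zero scheme $X\subset X'\times\Gr(d,V)$ of $\HH\to Q$ has codimension
$h(N-d)$. Give $X$ the family consisting of $\Sc'$ and the tautological
subbundle of $\Gr(d,V)$.\\
(a) If $E$ is $0$-acyclic on $X'$, and $M$ is good with $M\ge-(d-h)$, then
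$E\otimes M(Q)$ is $0$-acyclic on $X$.\\
(b) If $E$ is regular on $X'$, then it is regular on $X$, and
$H^0(X',E)\to H^0(X,E)$ is onto.
\end{prop}

\pf A Schur product on $X$ has the form $P=P'\otimes T(Q)$, with $P'$ a
Schur product on $X'$ and $T$ a tensor product of Schur functors. On
$X'\times\Gr(d,V)$ put $A=E\otimes P'\otimes M(Q)\otimes T(Q)$, taking $M$
trivial for (b). By the hypothesis on codimension, the Koszul complex with
terms $K_j=\ext^j(\HH\otimes Q^*)$ resolves $\OO_X$.

The bundle $\ext^j(F^h\otimes Q^*)$ is a direct sum of tensor products of
$h$ exterior powers of $Q^*$. Therefore
$\ext^j(F^h\otimes Q^*)\otimes M(Q)\otimes T(Q)$ is associated to a good
module which is $\ge-d$. By Lemma~\ref{grass}(a) it has no higher
cohomology on the Grassmannian. Its space of sections $\Phi_j$ is a
polynomial $GL(h)$-module of degree $j$. Projecting to $X'$, we find
$$
H^i(X'\times\Gr(d,V),\,K_j\otimes A)
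=H^i(X',\,E\otimes P'\otimes\Phi_j(\HH)).
$$
This vanishes for $i>j$, by hypothesis if $j=0$ and by Lemma~\ref{shift}
if $j\ge1$. Hence $H^i(X,A)=0$ for $i>0$, which is (a).

If $E$ is regular, the same group vanishes for $i=j\ge1$. So every section
of $A$ on $X$ extends to $X'\times\Gr(d,V)$. By the K\"unneth formula, the
regularity of $E$ and Lemma~\ref{grass}(b), the map
$H^0(X',E)\otimes\widetilde P\to H^0(X,E\otimes P)$ is onto. This gives
both parts of (b).\done

\subsection{The Borel-Weil theorem}

\begin{thm}\label{vanishing}
Let $\Lambda$ be closed and totally balanced.\\
(a) For each $C\in\Lambda$ let $M_C$ be a good $GL(q(C))$-module with
$M_C\ge-a(C)$. Then $H^i(\FF_\Lambda,\bigotimes_CM_C(Q_C))=0$ for $i>0$.\\
(b) The structure sheaf of $\FF_\Lambda$ is regular for the family
$\{\VV_C\}$.
\end{thm}

\pf We prove by induction on $|\Lambda|$ that (b) holds and that the
bundle in (a) is $0$-acyclic. For empty $\Lambda$ the variety is a point.
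The inductive step is Proposition~\ref{step}, whose hypotheses are
supplied by (\ref{HJ}) and Lemma~\ref{section}, with $d-h=a(C)$.\done

\begin{thm}\label{BW}
Let $D$ be totally balanced, and let $\pi:\FF_{\Dh}\to\FF_D$ be the
projection.\\
(a) For $k\ge0$ we have $H^0(\FF_D,\LL_D^k)=W_{kD}$, and
$H^i(\FF_D,\LL_D^k)=0$ for $i>0$.\\
(b) We have $\pi_*\OO=\OO$, and $R^i\pi_*\OO=0$ for $i>0$. The variety
$\FF_D$ is projectively normal, and in characteristic zero it has rational
singularities.\\
(c) If $n\le N$, then $\pi$ is birational, $R^i\pi_*\omega=0$ for $i>0$,
and $\FF_D$ is Cohen-Macaulay.\\
(d) The module $W_D$ has a good filtration.
\end{thm}

\pf (i) Write $Z=\FF_{\Dh}$. Under $\det\VV_C^*\cong\det Q_C$, the
Pl\"ucker coordinates are the sections coming from $\ext^{q(C)}V$. Thus
$\pi^*\LL_D^k$ is a Schur product. By Theorem~\ref{vanishing}(b) it has no
higher cohomology, and the inclusions
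$$
W_{kD}\subset H^0(\FF_D,\LL_D^k)\subset H^0(Z,\pi^*\LL_D^k)
$$
are equalities. Since $\LL_D$ is ample, for large $k$ the sheaf
$R^i\pi_*\OO\otimes\LL_D^k$ is generated by its sections, and these
sections form $H^i(Z,\pi^*\LL_D^k)$. Hence $\pi_*\OO=\OO$ and the higher
direct images vanish. Now (a) follows from the projection formula.

Since $Z$ is normal and $\pi_*\OO=\OO$, the variety $\FF_D$ is normal. By
(a) it is projectively normal. In characteristic zero, a variety $Y$ has
rational singularities if $R\pi_*\OO_Z=\OO_Y$ for a proper map from a
smooth variety $Z$ \cite{Ko}. This proves (b).

(ii) If $n\le N$, general vectors $v_i$ are independent. Then
$V_{C\cap C'}=V_C\cap V_{C'}$, so $\pi$ is birational. By
Lemma~\ref{canonical}, Theorem~\ref{vanishing}(a) applies to
$\omega_Z\otimes\pi^*\LL_D^k$ for large $k$. As in (i), we get
$R^i\pi_*\omega_Z=0$ for $i>0$. By (b) and Grothendieck duality, the
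dualizing complex of $\FF_D$ is $R\pi_*\omega_Z[\dim Z]$. It lies in a
single degree, which proves (c).

(iii) Fix a dominant weight $\mu$ of $G$, and let
$M=W_D\otimes\det^r\otimes\nabla_\mu$. It is enough to show
$H^1(G,M)=0$. Take a set $A$ of $k\ge\max(1,-\mu_N)$ new rows. The set
$$
\Lambda^+=\{A\}\cup\{A\cup C\mid C\in\Dh\}
$$
is closed and totally balanced, and $a(A)=k$. Its configuration variety in
$F^{N+k}$ is the bundle over $\Gr(k,F^{N+k})$ with fiber $Z$ associated to
$Q_A$. By (i), the bundle
$\nabla_\mu(Q_A)\otimes\bigotimes_C(\det Q_{A\cup C})^{m(C)}$ has direct
image $M(Q_A)$ and no higher direct images. So $H^1(M(Q_A))=0$ by
Theorem~\ref{vanishing}(a).

Now let $0\to M\to M'\to F\to0$ be an extension of $G$-modules. By this
vanishing, $1$ lifts to a section of $M'(Q_A)$. Such a section is a
$G$-equivariant morphism to $M'$ from the variety of surjections
$F^{N+k}\to V$. The non-surjective maps have codimension $k+1\ge2$, so the
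morphism extends to all linear maps. Its value at the zero map is an
invariant vector lifting $1$. Hence the extension splits, and (d)
follows.\done

\section{A Weyl character formula}

\subsection{Fixed points and the formula}\label{theformula}

We use the combinatorial data of \cite[\S5]{M1}. A {\em tabloid} $t$ for a
closed set $\Lambda$ assigns to each column a set
$t(C)\subset\{1,\dots,N\}$ of size $|C|$, in such a way that $C\subset C'$
implies $t(C)\subset t(C')$. For $i\ne j$, let $d_{ij}(t)$ be the number
of connected components of the poset
$$
\{C\in\Lambda\mid i\in t(C),\ j\notin t(C)\}.
$$
If the columns of $D$ lie in $\Lambda$, put
$x^{\wt(t)}=\prod_C\prod_{i\in t(C)}x_i^{m(C)}$, where $m(C)=0$ for
$C\notin D$.

The torus-fixed points of $Z_\Lambda$ are the configurations of coordinate
subspaces given by tabloids. A tangent vector is a family of maps
$V_C\to V/V_C$ compatible with the inclusions. At $t$, a tangent vector of
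weight $x_j/x_i$ is a function on the above poset which takes equal values
on comparable columns. So this weight has multiplicity $d_{ij}(t)$. This
calculation of Magyar's is valid for the Zariski tangent space of
$Z_\Lambda$, whether or not it is smooth.

\begin{thm}\label{formula}
If $D$ is totally balanced, then for every $N$ and in every
characteristic,
\begin{equation}\label{weyl}
\Char W_D=\sum_t\frac{x^{\wt(t)}}{\prod_{i\ne j}(1-x_j/x_i)^{d_{ij}(t)}},
\end{equation}
where $t$ runs over the tabloids for $\Dh$.
\end{thm}

\noindent{\bf Example.}
The {\em spider} with $m$ legs has rows $0,1,\dots,m$ and columns
$\{0,s\}$ and $\{s\}$ for $1\le s\le m$. For $m=3$ it is
$$
\begin{array}{cccccc}
\Box&\Box&\Box&&&\\
\Box&&&\Box&&\\
&\Box&&&\Box&\\
&&\Box&&&\Box
\end{array}
$$
Its graph is a tree, so it is totally balanced. Let $m\ge3$. In any order
of the rows, some $s$ lies between $0$ and another $s'$. Then $\{s\}$ and
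$\{0,s'\}$ are not strongly separated (see Section~\ref{sepblocks}). So
the spider is covered by none of \cite{M1},~\cite{M2},~\cite{KM}.

The only phantom column is $\{0\}$. If it has the label $i$, then the sum
over the labels of one leg is
$$
\sum_{j\ne i}\frac{x_ix_j(x_i+x_j)}{\prod_{l\ne i,j}(1-x_l/x_j)}
=x_i(h_2-x_i^2),
$$
where $h_b$ is the complete symmetric polynomial. Therefore
$$
\Char W_D=\sum_i\frac{x_i^m(h_2-x_i^2)^m}{\prod_{j\ne i}(1-x_j/x_i)}
=\sum_{k=0}^m(-1)^k\binom mk h_{m+2k}\,h_2^{m-k}.\quad\bullet
$$

\noindent{\bf Proof of the Theorem.}
The variety $\FF_{\Dh}=Z_{\Dh}$ is smooth, with isolated fixed points. The
Atiyah-Bott formula, proved in all characteristics by Nielsen~\cite{N},
identifies the right side of (\ref{weyl}) with
$\sum_i(-1)^i\Char H^i(\FF_{\Dh},\pi^*\LL_D)$. By Theorem~\ref{BW} this is
$\Char W_D$.\done

\subsection{The converse}

\begin{thm}\label{converse}
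Let $\Lambda$ be a closed set of columns with $n\le N$. The following are
equivalent:\\
(a) $\Lambda$ is totally balanced;\\
(b) formula (\ref{weyl}) holds for every $D$ with $\Dh=\Lambda$;\\
(c) $\FF_\Lambda$ is smooth.
\end{thm}

\pf Theorem~\ref{formula} shows that (a) implies (b).

(i) Assume (b). The tabloid $t_0(C)=\{1,\dots,|C|\}$ is the only $B$-fixed
point of $\Gr(\Lambda)$. By Borel's fixed point theorem it lies in
$\FF_\Lambda$, and it lies in the singular locus unless that is empty.

Let $p\in W_\Lambda$ be the product of the Pl\"ucker coordinates which are
nonzero at $t_0$. The affine chart $p\ne0$ of $\FF_\Lambda$ has coordinate
ring $R=\bigcup_kp^{-k}W_{k\Lambda}$, an increasing union. This ring is a
quotient of the coordinate ring of the big cell of $\Gr(\Lambda)$. So it
is positively graded with vertex $t_0$, and $\Char R$ is a power series in
the variables $y_i=x_{i+1}/x_i$.

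Apply (\ref{weyl}) to $k\Lambda$, divide by the monomial of $t_0$, and
expand in the $y_i$. The term of any $t\ne t_0$ is a fixed power series
times the $k$th power of a nonconstant monomial. Letting $k\to\infty$
gives
$$
\Char R=\prod_{i<j}(1-x_j/x_i)^{-d_{ij}(t_0)}.
$$
The right side is $\Char\mathrm{Sym}(T^*_{t_0}Z_\Lambda)$. Since
$\FF_\Lambda\subset Z_\Lambda$, the graded Nakayama lemma shows that $R$
is a quotient of this symmetric algebra. The characters agree, so $R$ is a
polynomial ring. This proves (c).

(ii) Assume (c). Let $S$ be a set of rows, and let $\Lambda|_S$ consist of
the nonempty sets $C\cap S$. We claim that the configuration variety of
$\Lambda|_S$ in $F^S$ is smooth. Let $F^\times$ scale the coordinates in
$S$. Its fixed locus in $\FF_\Lambda$ is smooth, and its centralizer is
$L=GL(F^S)\times GL(F^{S'})$, where $S'=\{1,\dots,N\}\setminus S$.

The point $z=(F^C)_C$ has an open $G$-orbit. Its stabilizer is the unit
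group of a matrix algebra, hence smooth, so
$\mathrm{Lie}\,G\to T_z\FF_\Lambda$ is onto. Taking $F^\times$-invariants,
we see that $Lz$ is open in the fixed locus. Its closure is therefore a
component of that locus, and is smooth. This closure is the product of the
configuration varieties of $\Lambda|_S$ and $\Lambda|_{S'}$, and the claim
follows.

(iii) Suppose $\Lambda$ has a cycle, and let $S\cong\mathbf Z/k$ be the
row set of a shortest one. Let $C$ be a column with $2\le|C\cap S|<k$.
Choose an arc of $S$ whose two ends lie in $C$, and whose interior is
nonempty and disjoint from $C$. This arc and $C$ form a cycle. So the arc
is all of $S$, and $C\cap S$ is a pair $\{s,s+1\}$. Since $\Lambda$ is
closed, $\Lambda|_S$ consists of all these pairs, all singletons, and
possibly $S$. Its configuration variety is the closure of the space of
$k$-gons in $\PP^{k-1}$, with their vertices and sides.

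Take the chart with vertices $(1:u_s:z_s)$ and directions of sides
$(0:1:w_s)$, where $u_s\in F$ and $z_s,w_s\in F^{k-2}$. The incidence
equations are $z_{s+1}-z_s=(u_{s+1}-u_s)w_s$. Eliminating $z_2,\dots,z_k$
leaves
$$
\sum_{s=1}^{k-1}(u_{s+1}-u_s)(w_s-w_k)=0 .
$$
Up to an affine factor, our chart is thus the closure of
$\{(M,u)\mid Mu=0,\ u\ne0\}$, where $M$ is a $(k-2)\times(k-1)$ matrix.
This closure contains every $(0,u)$. It contains every $(M,0)$, since $M$
has a kernel. So it is a proper subvariety whose tangent space at the
origin is the whole space. It is singular, contrary to (ii). Hence (c)
implies (a).\done

\subsection{Strongly separated blocks}\label{sepblocks}

Two subsets $C,C'$ of an ordered set are {\em strongly separated} if one
of $C\setminus C'$ and $C'\setminus C$ lies entirely before the other. We
need the following known facts.

\smallskip\noindent
(S1) For any pairwise strongly separated family of subsets of
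$\{1,\dots,k\}$, there is a reduced word $\mathbf i=(i_1,\dots,i_l)$ such
that each member is an initial segment or a set
$s_{i_1}\cdots s_{i_j}\{1,\dots,i_j\}$ \cite{LZ},~\cite{M2}. The
Bott-Samelson variety $Z_{\mathbf i}$ consists of the sequences of flags
$(U^0,\dots,U^l)$ in $F^k$, with $U^0$ standard, such that $U^{j-1}$ and
$U^j$ agree outside dimension $i_j$. The sequence of coordinate flags
$s_{i_1}\cdots s_{i_j}U^0$ has a dense orbit under the upper triangular
group~\cite{M2}.

\smallskip\noindent
(S2) (Mathieu, Kumar; see \cite[\S1.3]{LM}.) On the Bott-Samelson variety
of any word, reduced or not, a product of nonnegative powers of Pl\"ucker
bundles has no higher cohomology, and its sections are spanned by
Pl\"ucker monomials.

\smallskip
A strongly separated diagram thus defines a line bundle on
$Z_{\mathbf i}$. The dual character of its space of sections is the
{\em flagged character} $\kappa(x_1,\dots,x_k)$ of the diagram, which is
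given by Demazure's formula \cite[\S1.4]{LM}.

\begin{thm}\label{blocks}
Let $R_1,\dots,R_g$ be disjoint ordered sets of rows, each of size at most
$N$. Let $D$ be the concatenation of diagrams $D_0,D_1,\dots,D_g$, where
\begin{itemize}
\item $D_0$ is totally balanced, and each of its columns meets each $R_b$
in an initial segment (possibly empty);
\item for $b\ge1$, the columns of $D_b$ are pairwise strongly separated
subsets of $R_b$.
\end{itemize}
Then Theorem~\ref{BW}(a) holds for $D$. The variety $\FF_D$ is
projectively normal, with rational singularities in characteristic zero.

Let $\Lambda$ be the closure of the columns of $D_0$ together with the
nonempty initial segments of all the $R_b$. Then
$$
\Char W_D=\sum_t
\frac{x^{\wt(t)}\prod_b\kappa_b(x_{t_{b,1}},x_{t_{b,2}},\dots)}
{\prod_{i\ne j}(1-x_j/x_i)^{d_{ij}(t)}} .
$$
Here $t$ runs over the tabloids for $\Lambda$, the weight counts the
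columns of $D_0$, and $\kappa_b$ is the flagged character of $D_b$. The
indices $t_{b,j}$ are defined so that $t$ sends the initial segment of
$R_b$ of size $j$ to $\{t_{b,1},\dots,t_{b,j}\}$.
\end{thm}

\pf (i) The set $\Lambda$ is totally balanced. Indeed, of two rows in a
cycle, each lies in a column omitting the other. So after we add the
initial segments to $D_0$, a cycle contains at most one row of each $R_b$,
and cannot use an added column. Now apply Lemma~\ref{comb}(a). The initial
segments form an ideal $J_0\subset\Lambda$, and $Z_{J_0}$ is a product of
partial flag varieties.

(ii) Fix $b$, put $k=|R_b|$, and take $\mathbf i$ from (S1). Let $X_b$ be
the variety of sequences $(U^0,\dots,U^l)$ of type $\mathbf i$, where the
$U^j$ are now flags of dimensions $1,\dots,k$ in $V$ and $U^0$ is
arbitrary. Let $E_b$ be the line bundle of $D_b$ on $X_b$. We claim that
$E_b$ is regular for the family $\{U^0_1,\dots,U^0_k\}$, and that its
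sections are spanned by Pl\"ucker monomials.

Take a nonzero Schur product
$P=\bigotimes_{u=1}^e\nabla_{\lambda^u}(V/U^0_{j_u})$ with
$j_1\ge\dots\ge j_e$. Let $\mathbf w_j$ be a reduced word for the longest
permutation of $\{j+1,\dots,N\}$. Let $Y$ be the Bott-Samelson variety of
$GL(N)$ for the word
$$
\mathbf w_0\,\mathbf w_{j_e}\cdots\mathbf w_{j_1}\,\mathbf i .
$$
Call the flags reached after the first $e+1$ subwords
$A^e,\dots,A^1,U^0$. Then $A^u$ agrees with $U^0$ up to dimension $j_u$,
and is otherwise arbitrary. Forgetting the intermediate flags of these
subwords is locally a product of Bott-Samelson resolutions of flag
varieties, so it preserves the cohomology of vector bundles. What remains
is a product of flag bundles over $X_b$.

Tensor $E_b$ with the line bundle of weight $\lambda^u$ on each $A^u$, as
in Lemma~\ref{grass}. The result has direct image $E_b\otimes P$ on $X_b$,
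and no higher direct images. On $Y$ it is a product of nonnegative powers
of Pl\"ucker bundles. By (S2), $E_b\otimes P$ has no higher cohomology,
and its sections are spanned by Pl\"ucker monomials of $E_b$ times
elements of $\widetilde P$. This proves the claim.

(iii) For an ideal $J$ with $J_0\subset J\subset\Lambda$, put
$X_J=Z_J\times_{Z_{J_0}}\prod_bX_b$. This is a bundle over $Z_J$ whose
fiber is a product of Bott-Samelson varieties. So it is smooth and
irreducible, and Lemma~\ref{section} holds equally for the $X_J$. By (ii)
and the K\"unneth formula, $E=\bigotimes_bE_b$ is regular on $X_{J_0}$. By
Proposition~\ref{step}(b) it is regular on $X_\Lambda$, and its sections
come from $X_{J_0}$. Hence $E\otimes\LL_{D_0}$ has no higher cohomology on
$X_\Lambda$, and its sections are spanned by Pl\"ucker monomials. The same
holds for its powers.

(iv) A general point of $Z_\Lambda$ is spanned by vectors $v_i$. An upper
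triangular change of the vectors indexed by $R_b$ does not move this
point, because every column of $\Lambda$ meets $R_b$ in an initial
segment. By (S1), such changes sweep out a dense subset of the fiber of
$X_\Lambda$. So the image of $X_\Lambda$ in $\Gr(D)$ is $\FF_D$, and
$\LL_D$ pulls back to $E\otimes\LL_{D_0}$. Part (i) of the proof of
Theorem~\ref{BW} now applies to $X_\Lambda\to\FF_D$.

Finally, the direct image of $E$ on $Z_\Lambda$ is a vector bundle whose
fiber at $t$ has dual character
$\prod_b\kappa_b(x_{t_{b,1}},x_{t_{b,2}},\dots)$. By (S2) there are no
higher direct images. The fixed point formula on $Z_\Lambda$ gives the
character.\done

Taking $D_0$ empty and $g=1$ recovers the strongly separated case. For a
diagram which is neither strongly separated nor totally balanced, take
$D_1=(\{1,2\},\{1,3\},\{2,3\})$, and let $D_0$ be a spider with center $1$
and legs $4,5,6$.

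\section{Counterexamples}

\subsection{Frobenius splitting}

The conjecture of \cite[\S4.2]{M1} would imply that every $\FF_D$ is
Frobenius split. This fails within the range of Theorem~\ref{BW}.

\begin{prop}\label{notsplit}
Let $\Lambda$ be the blowup diagram of the spider with ten legs. For
$N\ge3$, the smooth variety $\FF_\Lambda$ is not Frobenius split in any
characteristic $p>0$.
\end{prop}

\pf Let $X$ be the variety for $N=3$. For larger $N$, linear projection
$V\to F^3$ defines a map $\rho$ from an open subset of $\FF_\Lambda$ to
$X$, and the inclusion $F^3\subset V$ gives a section $\iota$ of $\rho$.
If $\phi$ splits $\FF_\Lambda$, then $\iota^*\phi\rho^*$ splits $X$. So we
may take $N=3$.

A splitting of $X$ is a nonzero section of $\omega_X^{1-p}$
\cite[\S1.3]{BK}. The variety $X$ parametrizes points $z_0,\dots,z_{10}$
of $\PP^2$, with a line through $z_0$ and $z_s$ for each $s\ge1$. Over the
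locus of distinct $z_1,\dots,z_{10}$, it is the smooth family of blowups
of $\PP^2$ at these ten points. Our section is nonzero on a general fiber.
By semicontinuity, for {\em any} ten distinct points there is then a curve
of degree $3(p-1)$ with multiplicity at least $p-1$ at each.

Choose nine of the points on a smooth cubic $E$, so that the degree zero
bundle $\eta=\OO_E(3)(-z_1-\dots-z_9)$ has $\eta^e$ nontrivial for
$1\le e<p$. For such $e$, a curve of degree $3e$ with multiplicity at
least $e$ at the nine points must contain $E$. Removing $E$ repeatedly, we
see that our curve is $(p-1)E$. Choosing $z_{10}\notin E$ gives a
contradiction.\done

\subsection{Smooth configuration varieties}

\begin{thm}\label{fails}
The following hold in every characteristic, with $N$ equal to the number
of rows.\\
(a) For the weakly separated diagram with columns $\{2,3,4,5\}$,
$\{1,3,4,6\}$, $\{1,2,4,7\}$, $\{1,2,3,8\}$, the configuration variety is
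not normal.\\
(b) There is a diagram $D$ such that $\FF_D$ is a tower of Grassmann
bundles, but $W_D\ne H^0(\FF_D,\LL_D)$.\\
(c) There is a diagram $D$ such that $\FF_D$ is a tower of Grassmann
bundles, but $H^1(\FF_D,\LL_D)\ne0$.
\end{thm}

\pf (i) Take disjoint sets $S_1,\dots,S_m$ of size $s$ and
$T_1,\dots,T_m$ of size $e$, where $m\ge3$. Put
$$
C=\bigcup_iS_i,\qquad C_i^-=C\setminus S_i,\qquad C_i^+=C_i^-\cup T_i .
$$
Let $Z$ be the variety of subspaces $U\supset Y_i\subset K_i$ of $V$, of
dimensions $|C|$, $|C_i^-|$, $|C_i^+|$. It is a tower of Grassmann
bundles. At a general point $U^*$ is the direct sum of the annihilators of
the $Y_i$, so $U=\bigoplus U_j$ with $Y_i=\bigoplus_{j\ne i}U_j$. Hence
$Z$ is the configuration variety of these $2m+1$ columns.

Let $D'$ consist of the $C_i^+$. The projection $\pi:Z\to\FF_{D'}$ is
birational, since generically $Y_i=K_i\cap\sum_{j\ne i}K_j$ and
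$U=\sum Y_i$. Let $D_\nu$ contain $C$ and each $C_i^-$ once, and each
$C_i^+$ exactly $\nu\ge1$ times. Then $\FF_{D_\nu}=Z$ and
$$
\LL_{D_\nu}=L\otimes\pi^*\LL_{D'}^\nu,\qquad
L=\det U^*\otimes\bigotimes_i\det Y_i^* .
$$

(ii) We use the following parameters, where $c=\ell-e-1$ and
$f=(s+1)(\ell-s-1)-m(c-s)$:
$$
\begin{array}{c|cccc|cc}
&m&s&e&\ell&c&f\\ \hline
\mbox{(a)}&4&1&1&4&2&0\\
\mbox{(b)}&12&2&6&11&4&0\\
\mbox{(c)}&13&2&7&12&4&1
\end{array}
$$
Fix $A\subset A'\subset V$ with $\dim A=ms-s-1$ and $\dim A'/A=\ell$.
Choose general subspaces $K_i$ between $A$ and $A'$, of codimension $c$ in
$A'$. We compute the fiber of $Z$ over $y=(K_i)$.

For a point of the fiber, put $\alpha=\dim A/(A\cap U)$ and
$\beta=\dim U/(U\cap A')$. The image $\bar U$ of $U\cap A'$ in $A'/A$ has
dimension $s+1+\alpha-\beta$. Since $U\to V/K_i$ has rank at most $s$, the
map $\bar U\to A'/K_i$ has rank at most $s-\beta$. For each $i$ this
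condition on $\bar U$ is impossible, or else defines a Schubert variety of
codimension $(1+\alpha)(c-s+\beta)$.

By Kleiman's theorem~\cite{Kl}, general translates intersect properly in
any characteristic. If $(\alpha,\beta)\ne(0,0)$, the total codimension is
at least $m(c-s+1)>\ell^2/4$, so there is no solution. Thus
$A\subset U\subset A'$, and $\bar U\in\Gr(s+1,\ell)$ meets each $K_i/A$.
These are $m$ special Schubert conditions of codimension $c-s$. By Pieri's
rule they have a solution, and the solutions form a set of dimension $f$.
Requiring $\dim(\bar U\cap K_i/A)\ge2$ for some $i$ would add $c-s+2>f$ to
the codimension, so this never happens. Hence $Y_i=U\cap K_i\supset A$.

Let $P$ be the smooth projective variety of subspaces $\bar U$ together
with one-dimensional subspaces $p_i=Y_i/A\subset\bar U$. Let
$\Sigma\subset P$ be the zero scheme of the natural section of
$\EE=\bigoplus_ip_i^*\otimes(A'/K_i)$. We have shown that $\Sigma$ is a
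nonempty closed subscheme of $\pi^{-1}(y)$ with the same support. Its
dimension is $f=\dim P-\mathrm{rank}\,\EE$, so the section is regular.

(iii) In case (a), the fiber consists of the two lines meeting four
general lines in $\PP^3$. By Zariski's Main Theorem, $\FF_{D'}$ is not
normal. With $S_i=\{i\}$ and $T_i=\{4+i\}$, the diagram $D'$ is the one
stated. For $i<j$ the two set differences of $C_i^+$ and $C_j^+$ are
$\{j,4+i\}$ and $\{i,4+j\}$. The second surrounds the first, so the
columns are weakly separated in the sense of~\cite{LZ}.

(iv) In cases (b) and (c), let $\theta$ and $\xi_i$ be the classes of
$\det\bar U^*$ and $p_i^*$. Since $m=\ell+1$, the class of
$\omega_P\otimes\det\EE$ is
$$
-\ell\theta+\sum_i(\theta-3\xi_i)+4\sum_i\xi_i=\theta+\sum_i\xi_i .
$$
This is the class of $L$ on $P$. In particular
$L|_\Sigma\cong\omega_\Sigma$.

In case (c), $\Sigma$ is a projective Gorenstein curve, so
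$H^1(\Sigma,L)\ne0$. Near $y$ the fibers of $\pi$ have dimension at most
one, so $R^1\pi_*$ is right exact there. Hence $R^1\pi_*L\ne0$, and
$H^1(Z,\LL_{D_\nu})\ne0$ for large $\nu$.

In case (b), $\pi$ is finite near $y$. So
$H^0(Z,\LL_{D_\nu})\to H^0(\Sigma,L)$ is onto for large $\nu$. The
restriction of $W_{D_\nu}$ lies in the image of $H^0(P,L)$. This image is
a proper subspace, by the residue argument of~\cite{GH}, which we recall.
Put $d=\dim P$. The Koszul complex $K^j=\omega_P\otimes\ext^j\EE$,
$0\le j\le d$, has $d$th hypercohomology $H^0(\Sigma,L)$. Projection to
$K^0$ gives a map $H^0(\Sigma,L)\to H^d(P,\omega_P)$. It is nonzero,
being Serre dual to $H^0(\OO_P)\to H^0(\OO_\Sigma)$. It kills the sections
coming from $K^d=L$, because the composite $K^d[-d]\to K^\bullet\to K^0$
is zero. Hence $W_{D_\nu}\ne H^0(Z,\LL_{D_\nu})$.\done

\end{document}
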